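\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Athm}{Theorem}
\renewcommand{\theAthm}{\Alph{Athm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Mod}{Mod}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\M}{\mathcal M_-/\mathcal D_0}
\newcommand{\T}{\mathcal T(S)}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\sB}{\mathsf B}
\newcommand{\e}{\epsilon}
\newcommand{\oo}{\mathbf o}

\title{Finite diameter and a fixed point for the covariance metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

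\begin{document}

\begin{abstract}
We prove that the Teichm\"uller space of a closed surface has finite diameter for the covariance metric of Guillarmou, Knieper and Lefeuvre on the space of negatively curved metrics, and that the mapping class group fixes a point of the completion. We also prove that the negatively curved metrics of unit area lying over the thick part of Teichm\"uller space form a bounded set. Both results rest on a bound for the variance of the geodesic flow with explicit dependence on the metric.
\end{abstract}

\maketitle

\section{Introduction}

The Teichm\"uller space $\T$ of a closed oriented surface $S$ of genus $\mathscr G\ge2$ is the quotient of the space of hyperbolic metrics on $S$ by the group $\mathcal D_0$ of diffeomorphisms isotopic to the identity. The large-scale geometry of its Weil--Petersson metric is well understood. The completion is compact modulo the mapping class group \cite{Mas}. The diameter is infinite, and the space is quasi-isometric to the pants graph \cite{Bro}.

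Guillarmou, Knieper and Lefeuvre \cite{GKL} extended the Weil--Petersson metric to the infinite dimensional space $\M$ of isotopy classes of negatively curved metrics. Following Dai and Eptaminitakis \cite{DE}, we call the extension the \emph{covariance metric}. The squared norm of a variation is its variance along the geodesic flow, for the Liouville measure, plus the squared logarithmic variation of the area. The global geometry of this metric was first studied in \cite{DE}. It is shown there that the extended mapping class group $\Mod^\pm(S)$ acts by isometries, and that rays of cubic differentials in the Blaschke locus have infinite length. The proof bounds the area term from below. The authors then ask which paths to infinity have finite length.

Questions of this kind need upper bounds for the variance along degenerating families of metrics. In this article we prove such a bound. We use it to show that the large-scale Weil--Petersson geometry does not survive in $\M$.

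\subsection{The mapping class group and the Teichm\"uller space.}
Let $d$ be the path pseudodistance of the covariance metric on $\M$.

\begin{Athm}[Theorem \ref{thm:fixed}, Theorem \ref{thm:teich}]\label{A}
For every genus $\mathscr G\ge2$, the group $\Mod^\pm(S)$ fixes a point $\oo$ of the completion of $(\M,d)$. The Teichm\"uller space $\T$ has finite diameter with respect to $d$.
\end{Athm}

Hence there is no equivariant coarsely Lipschitz map from $\M$ to a metric space on which the mapping class group has unbounded orbits. For example, the uniformization map to $\T$ with its Weil--Petersson distance is not coarsely Lipschitz. Long Weil--Petersson geodesics never minimize length in $\M$.

The coarse geometry of pressure metrics was raised as a problem in \cite{BCS}, and Theorem \ref{A} has relatives on finite dimensional deformation spaces. Aougab, Clay and Rieck \cite{ACR} found a global fixed point in the completion of outer space of rank at least four. Fioravanti, Hamenst\"adt, J\"ackel and Zhang \cite{FHJZ} proved that quasi-Fuchsian space has finite diameter. Blayac, Hamenst\"adt, Marty and Monti \cite{BHMM} proved that the mapping class groups of certain proper subsurfaces have fixed points in the completion of the Hitchin component. Those metrics are built from the measure of maximal entropy, and the shortcuts in \cite{ACR,BHMM} make that measure concentrate on a subgraph or subsurface. The Liouville measure is tied to area, and our shortcuts are of a different kind.

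\subsection{Metrics of variable curvature.}
The logarithm of the area is $1$-Lipschitz for $d$. Our second result says that, over the thick part of $\T$, changing the area is the only way to go to infinity.

\begin{Athm}[Theorem \ref{thm:thick}]\label{B}
For every $s_0>0$ there is a constant $C=C(\mathscr G,s_0)$ with the following property. If $g$ is negatively curved and the hyperbolic metric conformal to $g$ has systole at least $s_0$, then
\[
\Big|\,d([g],\oo)-\big|\log\Area(S,g)\big|\,\Big|\le C .
\]
In particular, the metrics of unit area with this property form a set of finite diameter.
\end{Athm}

Nothing is assumed about the curvature beyond its sign. The theorem applies, for instance, to all Blaschke metrics over the thick part.

\subsection{A uniform bound for the variance.}
The tool behind both theorems is the following inequality. Here $K$ is the curvature, and $\|h\|_*$ is a norm of Sobolev order $-1$, defined in Section \ref{sec:statement}.

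\begin{Athm}[Theorem \ref{thm:var}]\label{C}
There is an absolute constant $C_0$ with the following property. Let $(S,g)$ be a closed oriented surface with $K\le-\kappa^2<0$, and let
\[
N\ge C_0\big(1+\kappa^{-1}\|dK/K\|_\infty\big)\log\Big(3+\sum_{j=0}^2\kappa^{-2-j}\|\nabla^jK\|_\infty\Big).
\]
Then every symmetric $2$-tensor $h$ satisfies
\[
\Var_g(h)\le C_0\|K\|_\infty^{1/2}\Big(N\|h\|_*^2+N^{-2}\big(\kappa^{-2}\|h\|_2^2+\|\nabla h/K\|_\infty^2\big)\Big).
\]
\end{Athm}

We leave three questions open. We do not know whether $d$ separates points; our upper bounds come from explicit paths and do not depend on the answer. We do not know whether the thickness assumption in Theorem \ref{B} can be dropped. Finally, our paths leave the Blaschke locus, so they do not settle the question of \cite{DE} about paths inside it.

\subsection{Outline of the proofs.}
\begin{itemize}
\item For Theorem \ref{C} we expand the solution of a damped transport equation in Fourier modes along the fibers of $T^1S$. The variance is the flux of energy toward high modes. The solution is regular in the unstable direction, so this flux controls the high modes. This step is an elementary, quantitative version of the escape function estimates of \cite{FS,DZ}. The energy identity of Guillemin and Kazhdan \cite{GK}, iterated as in \cite{PSU}, then controls the low modes.
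\item The point $\oo$ is a hyperbolic surface of genus $\mathscr G-1$ with an infinitesimal handle. Few geodesics meet a small handle. We show that sliding one of its feet across the surface costs almost nothing, and that the same holds for Dehn twists in the handle when its feet are close together. These moves generate the mapping class group.
\item For Theorem \ref{B} we interpolate between the Ricci flow of $g$ and the hyperbolic metric conformal to $g$. The flow smooths the curvature, and the interpolation keeps it away from zero.
\end{itemize}

\subsection{Structure of the article.}
Section \ref{sec:prelim} contains background material. In Section \ref{sec:var} we prove the bound for the variance. In Section \ref{sec:handle} we construct metrics with a small handle and estimate the lengths of three kinds of paths. Theorem \ref{A} is proved in Section \ref{sec:fixed}, and Theorem \ref{B} in Section \ref{sec:thick}.

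\section{Preliminaries}\label{sec:prelim}

We recall the covariance metric in Section \ref{sec:cov} and vertical Fourier analysis in Section \ref{sec:fourier}. Section \ref{sec:max} describes a way of gluing negatively curved metrics.

\subsection{The covariance metric}\label{sec:cov}
Let $\mathcal M_-$ be the space of smooth negatively curved metrics on $S$. For $g\in\mathcal M_-$, let $\phi_t$ be the geodesic flow on $T^1S$. Inner products and the norms $\|\cdot\|_p$ refer to the area and Liouville measures normalized to have mass one. We write $\|\cdot\|=\|\cdot\|_2$, and a bar over a real function denotes its mean.

For a symmetric $2$-tensor $h$, put $\pi_2^*h(v)=h(v,v)$ and $f=\pi_2^*h-\overline{\pi_2^*h}$. Then
\[
\Var_g(h)=\int_{\mathbb R}\langle f\circ\phi_t,f\rangle\,dt,\qquad
G_g(h,h)=\Var_g(h)+\big(\overline{\pi_2^*h}\big)^2 .
\]
The integral converges absolutely \cite{Liv}. We use the following facts from \cite{GKL} and \cite[Section 4]{DE}. The form $G$ is continuous along smooth families, is invariant under all diffeomorphisms, and has the Lie derivatives of $g$ in its kernel. On $\T$ it is a constant multiple of the Weil--Petersson metric.

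We define $d$ on $\M$ as the infimum of the $G$-lengths of piecewise smooth paths. It is finite, because $e^{2tu}\sigma$ is negatively curved for $0\le t\le1$ whenever $\sigma$ is hyperbolic and $e^{2u}\sigma\in\mathcal M_-$. The \emph{completion} is the space of Cauchy sequences modulo those at distance zero. The group $\Mod^\pm(S)$ acts on it by isometries.

The mean $\overline{\pi_2^*h}$ is the derivative of $\log\Area$ in the direction $h$, and $\Var_g(g)=0$. Therefore
\begin{equation}\label{eq:area}
d([g],[g'])\ge\big|\log\Area(S,g)-\log\Area(S,g')\big|,
\end{equation}
with equality when $g'$ is a constant multiple of $g$. For a constant $c>0$ we have
\begin{equation}\label{eq:scale}
\Var_{c^2g}(c^2h)=c\Var_g(h).
\end{equation}

\subsection{Vertical Fourier modes}\label{sec:fourier}
Let $X,H,V$ be the geodesic, horizontal and vertical vector fields on $T^1S$, so that
\[
[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=KV .
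\]
Write $u=\sum_ku_k$ with $Vu_k=iku_k$. The operators $\eta_\pm=\frac12(X\mp iH)$ shift $k$ by $\pm1$, and $\eta_+^*=-\eta_-$. Thus
\begin{equation}\label{eq:modes}
(Xu)_k=\eta_+u_{k-1}+\eta_-u_{k+1},\qquad (Hu)_k=i(\eta_+u_{k-1}-\eta_-u_{k+1}).
\end{equation}
When $K<0$, the identity of Guillemin and Kazhdan \cite{GK} reads
\begin{equation}\label{eq:GK}
\|\eta_+u_k\|^2=\|\eta_-u_k\|^2+\tfrac k2\big\||K|^{1/2}u_k\big\|^2 .
\end{equation}

Let $\mathcal H^{-1}$ be the space of distributions with $\sum_k(1+k^2)^{-1}\|u_k\|^2<\infty$. Multiplication by a continuous function that is uniformly Lipschitz along the fibers is bounded on $\mathcal H^{-1}$. For $M\ge1$ we set
\[
\Lambda_M=(1-M^{-2}V^2)^{-1}.
\]
This is convolution in the fiber angle with $\frac M2e^{-M|\theta|}$, $\theta\in\mathbb R$. It maps $\mathcal H^{-1}$ to $L^2$ with norm at most $M$.

\subsection{Regularized maxima}\label{sec:max}
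Let $m\colon\mathbb R\to\mathbb R$ be smooth and convex, with $m(y)-m(-y)=y$ and $0\le m(y)-\max(y,0)\le1$. For conformal metrics $g_1,g_2$ on a Riemann surface we define, as in complex analysis \cite[Chapter I]{Dem},
\[
g_1\vee_mg_2=e^{2m(y)}g_1,\qquad y=\tfrac12\log(g_2/g_1).
\]
The curvature of $g=g_1\vee_mg_2$ is given by
\begin{equation}\label{eq:max}
-K=-\big(1-m'(y)\big)K_1\frac{g_1}{g}-m'(y)K_2\frac{g_2}{g}+m''(y)|dy|_g^2 .
\end{equation}
We have $0\le m'\le1$ and $m'(0)=\frac12$. So if $K_1,K_2\le-\kappa^2$, then $K\le-\kappa^2/(2e^2)$.

We fix a function $m_0$ of this kind that equals $\max(y,0)$ for $|y|\ge1$. We also use $m_1(y)=\frac12\log(1+e^{2y})$, for which $g_1\vee_{m_1}g_2=g_1+g_2$.

\section{A uniform bound for the variance}\label{sec:var}

We state the bound in Section \ref{sec:statement} and prove it in Sections \ref{sec:riccati}--\ref{sec:proofvar}. In those three subsections, $C$ denotes an absolute constant. Section \ref{sec:small} contains a consequence for variations with small support.

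\subsection{The statement}\label{sec:statement}
Assume $K\le-\kappa^2<0$. For $v\in T^1S$, let $j_v$ solve $j''+K(\gamma_v(t))j=0$ with $j(0)=1$ and $j'(0)=0$, where $\gamma_v$ is the geodesic tangent to $v$. Put $b(v)=\int_0^\infty j_v^{-2}\,dt$. Since $j_v\ge\cosh\kappa t$, we have $b\le1/\kappa$. If $|K|\ge k$ on $\gamma_v([0,\ell])$, then $j_v'\ge k\ell$ on $[\ell,\infty)$, and so
\begin{equation}\label{eq:b}
b(v)\le\ell+\frac1{k\ell}.
\end{equation}
We set
\[
\sR=\|K\|_\infty^{1/2},\qquad
\sL=1+\sup_{T^1S}\,b\,\frac{|dK|}{|K|},\qquad
\sB=3+\sum_{j=0}^2\kappa^{-2-j}\|\nabla^jK\|_\infty .
\]

Write $h=\varphi g+h^\circ$ with $h^\circ$ trace free. Let $\|h\|_*$ be the least number such that, for all real $\chi\in H^1(S)$,
\[
|\langle\varphi,\chi-\bar\chi\rangle|\le\|h\|_*\|d\chi\|,\qquad
\langle|h^\circ|,|\chi|\rangle\le\|h\|_*\big(\|d\chi\|+\||K|^{1/2}\chi\|\big).
\]

\begin{thm}\label{thm:var}
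There is an absolute constant $C_0$ such that, for all $N\ge C_0\sL\log\sB$ and all $h$,
\[
\Var_g(h)\le C_0\sR\Big(N\|h\|_*^2+N^{-2}\big(\kappa^{-2}\|h\|^2+\|\nabla h/K\|_\infty^2\big)\Big).
\]
\end{thm}

This contains Theorem \ref{C}, because $b\le1/\kappa$. By \eqref{eq:scale}, the statement is invariant under rescaling of $g$. We therefore assume $\kappa=1$ in the proof. Then $1\le\sR,\sL\le\sB$.

\subsection{The curvature of horocycles}\label{sec:riccati}
The next lemma is a quantitative form, along the fibers, of the regularity theorem of Hurder and Katok \cite{HK}.

\begin{lem}\label{lem:riccati}
There are a continuous solution $r\colon T^1S\to[1,\sR]$ of $Xr+r^2+K=0$ and smooth functions $r_t\colon T^1S\to[1,\sR]$, $t\ge0$, such that
\[
|r-r_t|\le\sR e^{-2t},\qquad |Vr_t|\le\sL r_t,\qquad |V^2r_t|\le\sB^Ct .
\]
In particular, $\log r$ is $\sL$-Lipschitz on every fiber.
\end{lem}

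\begin{proof}
Put $D=\partial_t+X$, and let $r_t$ solve $Dr_t+r_t^2+K=0$ with $r_0=1$. Along each orbit this is a Riccati equation. It preserves the interval $[1,\sR]$, and the difference of two solutions in this interval decays at rate at least $2$. Hence $r_t$ converges to a solution $r$, with the first estimate.

Put $U=H+r_tV$. Then $[D,U]=-r_tU$ and $[D,V]=-U+r_tV$. Differentiating the equation gives
\begin{align*}
(D+3r_t)Ur_t&=-HK,\\
(D+r_t)Vr_t&=-Ur_t,\\
(D+4r_t)U^2r_t&=-3(Ur_t)^2-UHK,\\
(D+2r_t)UVr_t&=-U^2r_t-(Ur_t)(Vr_t),\\
(D+2r_t)VUr_t&=-U^2r_t-3(Ur_t)(Vr_t)-VHK,\\
DV^2r_t&=-(Vr_t)^2-UVr_t-VUr_t .
\end{align*}
All six unknowns vanish at $t=0$. We integrate the equations in order along orbits, using $r_t\ge1$. The first five unknowns are bounded by $\sB^C$, and the last by $\sB^Ct$.

For the middle estimate, fix $t$ and $v$. For $s\in[-t,0]$ let $J(s)=\exp\big(-\int_s^0r_{t+s'}(\phi_{s'}v)\,ds'\big)$. Then $J''=|K|J$, $J'>0$ and $J'(0)=r_t(v)$. The first two equations give
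\[
Vr_t(v)=\int_{-t}^0(HK)(\phi_sv)\,J(s)\int_s^0\frac{J(s)^2}{J(s')^2}\,ds'\,ds .
\]
Since $J'(s)>0$, we have $J(s')/J(s)\ge j_{\phi_sv}(s'-s)$. So the inner integral is at most $b(\phi_sv)$, and
\[
|Vr_t(v)|\le\sL\int_{-t}^0|K|J\,ds\le\sL J'(0)=\sL r_t(v).\qedhere
\]
\end{proof}

\subsection{A commutator estimate}
Put $a=1/r$ and $a_t=1/r_t$. Write $\|u\|_a=\|a^{1/2}u\|$ and $\|u\|_{1/a}=\|a^{-1/2}u\|$. For two angles in the same fiber, Lemma \ref{lem:riccati} gives $a(\theta')/a(\theta)\le e^{\sL|\theta-\theta'|}$. Let $M\ge4\sL$. The explicit kernel of $\Lambda_M$ shows that
\begin{equation}\label{eq:bounded}
\Lambda_M,\quad M^{-1}V\Lambda_M,\quad M^{-2}V^2\Lambda_M\quad\text{have norm at most $C$ for $\|\cdot\|_a$ and for $\|\cdot\|_{1/a}$.}
\end{equation}
The kernel of $[\Lambda_M,a]$ is $\frac M2e^{-M|\theta-\theta'|}\big(a(\theta')-a(\theta)\big)$. This kernel, and its derivative in $\theta'$ divided by $M$, are bounded by $C\sL e^{-M|\theta-\theta'|/2}\sqrt{a(\theta)a(\theta')}$. Hence
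\begin{equation}\label{eq:comm0}
\|[\Lambda_M,a]u\|_{1/a}\le C\sL M^{-1}\|u\|_a,\qquad \|[\Lambda_M,a]Vu\|_{1/a}\le C\sL\|u\|_a .
\end{equation}

\begin{lem}\label{lem:comm}
Let $N\ge4\sL$ and $W\in\mathcal H^{-1}$, and put $Q=\sup_{M\ge N}M^{-1}\|\Lambda_MW\|_a<\infty$. Then, for all $M\ge N$,
\[
\|[\Lambda_M,a]W\|_{1/a}\le C\sL(\log\sB)\,Q .
\]
\end{lem}

\begin{proof}
Put $M_j=2^jM$. In $\mathcal H^{-1}$ we have $W=\Lambda_MW+\sum_{j\ge0}W^j$, where
\[
W^j=(\Lambda_{2M_j}-\Lambda_{M_j})W=-\tfrac34M_j^{-2}V^2z_j,\qquad z_j=\Lambda_{2M_j}\Lambda_{M_j}W .
\]
By \eqref{eq:bounded}, $\|V^iz_j\|_a\le CM_j^{i+1}Q$ for $i=0,1,2$. By \eqref{eq:comm0}, the term $\Lambda_MW$ and each term $W^j$ contribute at most $C\sL Q$ to the norm we are estimating.

For large $j$ we need a second bound. Here we pass to unweighted norms, which costs a factor at most $\sR$. Take $t=\log M_j$. Since $|a-a_t|\le\sR M_j^{-2}$,
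\[
\|[\Lambda_M,a-a_t]W^j\|\le\sB^CM_j^{-1}Q .
\]
Next, $\Lambda_MV^2=M^2(\Lambda_M-1)$ gives
\[
[\Lambda_M,a_t]V^2z=M^2[\Lambda_M,a_t]z-2\Lambda_MV\big((Va_t)z\big)+\Lambda_M\big((V^2a_t)z\big).
\]
By Lemma \ref{lem:riccati}, the right side has norm at most $\sB^C(M+1+t)\|z\|$. Therefore
\[
\|[\Lambda_M,a]W^j\|_{1/a}\le\sB^C\Big(2^{-j}+\frac{1+\log M_j}{M_j}\Big)Q\le\sB^C2^{-j/2}Q .
\]
Finally, $\sum_j\min(C\sL,\sB^C2^{-j/2})\le C\sL\log\sB$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}\label{sec:proofvar}
Let $f=\pi_2^*h-\overline{\pi_2^*h}$. It has only the modes $f_0=\varphi-\bar\varphi$ and $f_{\pm2}$, with $|f_2|\le|h^\circ|$. For $\lambda>0$ put
\[
u=\int_0^\infty e^{-\lambda t}f\circ\phi_{-t}\,dt,\qquad\text{so that}\qquad Xu=f-\lambda u .
\]
As $\lambda\to0$ we have $\lambda\|u\|^2=\langle f,u\rangle\to\frac12\Var_g(h)$. In particular $\delta:=N\lambda\|u\|\to0$. We will bound
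\[
\psi=\sum_k|\langle f_k,u_k\rangle|\ge\langle f,u\rangle .
\]

\smallskip\noindent\emph{Step 1: the unstable derivative of $u$.}
Let $J_t=\exp\big(-\int_0^tr\circ\phi_{-s}\,ds\big)$. The Riccati equation gives $(H+rV)(f\circ\phi_{-t})=J_t\,(Hf+rVf)\circ\phi_{-t}$. Hence
\begin{equation}\label{eq:unstable}
Hu+rVu=F,\qquad F=\int_0^\infty e^{-\lambda t}J_t\,(Hf+rVf)\circ\phi_{-t}\,dt .
\end{equation}
To justify this, truncate the integral defining $u$ at time $T$. The truncations are smooth. As $T\to\infty$, they converge uniformly together with their derivatives along $X$ and $H+rV$. So $W:=Hu$ belongs to $\mathcal H^{-1}$, and \eqref{eq:unstable} holds in that space. By \eqref{eq:modes}, the functions $\eta_\pm u_k$ are $L^2$ limits of their truncations. Thus \eqref{eq:GK} and integration by parts are valid for the $u_k$.

We have $|Hf|\le|\nabla h|$ and $\int_0^\infty J_t\,|K|\circ\phi_{-t}\,dt=r$. So the part of $F$ coming from $Hf$ is at most $r\|\nabla h/K\|_\infty$ pointwise. We also have $|Vf|\le2|h|$ and $\int_0^\infty J_t\,r\circ\phi_{-t}\,dt=1$. By Jensen's inequality, the square of the other part is at most $4\sR\int_0^\infty e^{-t}|h|^2\circ\phi_{-t}\,dt$. Thus
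\begin{equation}\label{eq:F}
\|F\|_a^2\le C\sR\big(\|h\|^2+\|\nabla h/K\|_\infty^2\big).
\end{equation}

\smallskip\noindent\emph{Step 2: the flux.}
Put $\Phi_k=\Re\langle\eta_+u_k,u_{k+1}\rangle$. Since $u$ is real, $\Phi_{-k-1}=-\Phi_k$. By \eqref{eq:modes},
\[
\Re\langle(Xu)_k,u_k\rangle=\Phi_{k-1}-\Phi_k,\qquad \Re\langle Vu_k,W_k\rangle=k(\Phi_{k-1}+\Phi_k).
\]
Summing the first identity gives, for $k\ge0$,
\[
-2\Phi_k=\sum_{|j|\le k}\big(\Re\langle f_j,u_j\rangle-\lambda\|u_j\|^2\big)\le\psi .
\]
The second identity then gives
\begin{equation}\label{eq:flux}
-\langle\Lambda_MVu,\Lambda_MW\rangle=-2\sum_{k\ge1}\frac{k(\Phi_{k-1}+\Phi_k)}{(1+k^2/M^2)^2}\le CM^2\psi .
\end{equation}

\smallskip\noindent\emph{Step 3: the high modes.}
Let $Q$ be as in Lemma \ref{lem:comm}, and let $M\ge N$. Equation \eqref{eq:unstable} says $aW=aF-Vu$. Apply $\Lambda_M$ and pair with $\Lambda_MW$:
\[
\|\Lambda_MW\|_a^2=\langle\Lambda_M(aF),\Lambda_MW\rangle-\langle\Lambda_MVu,\Lambda_MW\rangle-\langle[\Lambda_M,a]W,\Lambda_MW\rangle .
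\]
We use \eqref{eq:bounded}, \eqref{eq:flux} and Lemma \ref{lem:comm} on the three terms. Dividing by $M^2$ and taking the supremum gives
\[
Q^2\le CN^{-1}\|F\|_aQ+C\psi+CN^{-1}\sL(\log\sB)\,Q^2 .
\]
If $C_0$ is large, the last term is at most $Q^2/2$. Since $Q$ is finite,
\begin{equation}\label{eq:Q}
Q^2\le C\psi+CN^{-2}\|F\|_a^2 .
\end{equation}

\smallskip\noindent\emph{Step 4: the low modes.}
For odd $k\ge1$ we have $\eta_+u_{k-1}+\eta_-u_{k+1}=-\lambda u_k$. With \eqref{eq:modes} and \eqref{eq:GK}, this gives
\begin{equation}\label{eq:chain}
W_k=i(2\eta_+u_{k-1}+\lambda u_k),\qquad \|\eta_+u_{k+1}\|\ge\|\eta_+u_{k-1}\|-\lambda\|u\| .
\end{equation}
Put $E=\|\eta_+u_2\|$. By induction, $\|W_k\|\ge2(E-\delta)$ for all odd $k\in[3,N]$. There are at least $N/4$ such $k$, and the symbol of $\Lambda_N$ is at least $\frac12$ on them. Since $\|\Lambda_NW\|^2\le\sR N^2Q^2$, we obtain
\begin{equation}\label{eq:E}
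E\le C(\sR N)^{1/2}Q+\delta .
\end{equation}

By \eqref{eq:chain} with $k=1$, we have $\|du_0\|=2\|\eta_+u_0\|\le2(E+\delta)$. The modulus $|u_2|$ is a function on $S$, and $\big|d|u_2|\big|^2\le2|\eta_+u_2|^2+2|\eta_-u_2|^2$. By \eqref{eq:GK}, it follows that $\|d|u_2|\|+\||K|^{1/2}u_2\|\le3E$. The definition of $\|h\|_*$ now gives $\psi\le C\|h\|_*(E+\delta)$. Inserting \eqref{eq:E} and \eqref{eq:Q},
\[
\psi\le C(\sR N)^{1/2}\|h\|_*\big(\psi^{1/2}+N^{-1}\|F\|_a\big)+C\delta\|h\|_* .
\]
Hence $\psi\le C\sR N\|h\|_*^2+CN^{-2}\|F\|_a^2+C\delta\|h\|_*$. We conclude by using \eqref{eq:F} and letting $\lambda\to0$. \qed

\subsection{Variations with small support}\label{sec:small}
Put $\nu=100/99$. Suppose that $g$ satisfies the Sobolev inequality
\begin{equation}\label{eq:sob}
\|\chi-\bar\chi\|_{100}\le C_1\|d\chi\|\qquad\text{for all }\chi\in H^1(S).
\end{equation}
H\"older's inequality then gives
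\begin{equation}\label{eq:star}
\|h\|_*\le C(C_1+\kappa^{-1})\|h\|_\nu,\qquad\text{and}\qquad \|h\|_*\le CC_1\|h\|_\nu\ \text{ if }h^\circ=0 .
\end{equation}
The area term of $G_g(h,h)$ is at most $\|h\|_\nu^2$.

\begin{defn}
Let $0<\e\le1/2$. A metric is \emph{$\e$-regular}, with constant $C_1$, if it satisfies \eqref{eq:sob}, $K\le-1/C_1$, and $|\nabla^jK|\le C_1\e^{-2-j}$ for $j=0,1,2$.
\end{defn}

\begin{lem}\label{lem:small}
Let $g$ be $\e$-regular with constant $C_1$. If $|h|+\e|\nabla h|\le C_1$ and $\|h\|_\nu\le C_1\e^{2/\nu}$, then $G_g(h,h)^{1/2}\le C\e^{1/5}$, where $C$ depends only on $C_1$.
\end{lem}

\begin{proof}
Taylor's formula for the positive function $-K$ along geodesics gives $|dK|^2\le2|K|\,\|\nabla^2K\|_\infty$. Hence $\sL\le C\e^{-2}$. Also $\sR\le C\e^{-1}$ and $\log\sB\le C\log(1/\e)$. So we may take $N=C\e^{-5/2}$ in Theorem \ref{thm:var}. By \eqref{eq:star},
\[
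G_g(h,h)\le C\e^{-1}\big(\e^{-5/2}\e^{3.96}+\e^5\e^{-2}\big)\le C\e^{2/5}.\qedhere
\]
\end{proof}

\section{Surfaces with a small handle}\label{sec:handle}

In Section \ref{sec:construction} we attach a handle of size $\e$ to a fixed surface of genus $\mathscr G-1$. We then estimate the cost of shrinking, sliding and twisting the handle. We write $A\asymp A'$ when $A/A'$ is bounded above and below by positive constants.

\subsection{The construction}\label{sec:construction}
Let $\Sigma$ be a closed Riemann surface of genus $\mathscr G-1$ with an anticonformal involution fixing a point $p$. Let $g_\Sigma$ be the conformal metric of curvature $-1$ with cone angle $\pi$ at $p$. (The cone point is there so that $\Sigma$ may be a torus.) There is a coordinate $z$ centered at $p$ in which the involution is complex conjugation and
\[
g_\Sigma=g_p:=\frac{|dz|^2}{|z|(1-|z|)^2}.
\]
A unit vector $e$ at a point $x\ne p$ determines a coordinate $w$ centered at $x$, with $dw(e)>0$ and
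\[
g_\Sigma=g_x:=\frac{4|dw|^2}{(1-|w|^2)^2}.
\]
Put $\rho_0=c_1\operatorname{dist}(x,p)$. We fix $c_1>0$ so small that, for all $x$, we have $\rho_0\le1/10$ and the discs $\{|z|\le\rho_0^2\}$ and $\{|w|\le\rho_0\}$ are embedded and disjoint. Let $\mathcal P$ be the set of pairs $(e,\e)$ with $0<\e\le\rho_0/100$.

Given $(e,\e)\in\mathcal P$, remove the discs $\{|z|<\e^2\}$ and $\{|w|<\e\}$, and glue by $zw=\e^3$. The result is a Riemann surface $S_{e,\e}$ of genus $\mathscr G$. What remains of the two larger discs forms an annulus $\mathcal N$, on which $z$, $w$, $g_p$ and $g_x$ are all defined. On $\mathcal N$ put
\[
\rho=\max(|z|^{1/2},|w|),\qquad
y=\tfrac12\log\frac{g_x}{g_p}=\log\frac{2|w|(1-|z|)}{|z|^{1/2}(1-|w|^2)},\qquad \omega=e^{-2|y|}.
\]
The curve $\beta=\{\rho=\e\}$ separates $\mathcal N$ into an $x$-side and a $p$-side, and
\begin{equation}\label{eq:omega}
\omega\asymp(\e/\rho)^3\ \text{ on the $x$-side},\qquad \omega\asymp(\e/\rho)^6\ \text{ on the $p$-side}.
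\end{equation}
Moreover $|y|\ge1$ where $\rho\ge10\e$. So we obtain a smooth metric $g_{e,\e}$ on $S_{e,\e}$ by taking $g_p\vee_{m_0}g_x$ on $\mathcal N$ and $g_\Sigma$ elsewhere.

\begin{lem}\label{lem:regular}
The metrics $g_{e,\e}$ are $\e$-regular, with a constant independent of $(e,\e)\in\mathcal P$.
\end{lem}

\begin{proof}
The bound $K\le-c$ follows from \eqref{eq:max}. With respect to the flat metric $|dz/z|^2$ on $\mathcal N$, the logarithms of the conformal factors of $g_p$ and $g_x$ have uniformly bounded derivatives of each positive order. Also $g_{e,\e}\asymp\rho^2|dz/z|^2$. Hence $|\nabla^jK|\le C_j\rho^{-2-j}$ on $\mathcal N$, while $K=-1$ elsewhere.

On $S_{e,\e}\setminus\beta\subset\Sigma$ we have $g_{e,\e}\asymp g_\Sigma$. Extend a function $\chi$ harmonically over the two removed discs. The Dirichlet integral over each disc is bounded by a constant times that over the adjacent half of $\{\rho\le2\e\}$, which is an annulus of fixed modulus. So \eqref{eq:sob} follows from the Sobolev inequality on $(\Sigma,g_\Sigma)$.
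\end{proof}

The surfaces $S_{e,\e}$ form a smooth bundle over $\mathcal P$. Let $\tilde e$ range over the universal cover of $T^1(\Sigma\setminus\{p\})$. A choice of marking for one fiber gives a marking for each pair $(\tilde e,\e)$, and hence points $[g_{\tilde e,\e}]\in\M$. These are equivariant under the monodromy homomorphism
\begin{equation}\label{eq:monodromy}
\pi_1\big(T^1(\Sigma\setminus\{p\})\big)\longrightarrow\Mod(S).
\end{equation}

\subsection{Shrinking the handle}

\begin{prop}\label{prop:shrink}
As $\e\to0$, the points $[g_{\tilde e,\e}]$ converge to a point $\oo_{\tilde e}$ of the completion. Moreover $d([g_{\tilde e,\e}],\oo_{\tilde e})\le C\e^{1/5}$, with $C$ independent of $\tilde e$ and $\e$.
\end{prop}

\begin{proof}
In the coordinate $w/\e$ on $\{\rho\le30\e\}$, the metric $\e^{-2}g_{e,\e}$ does not depend on $e$ and is smooth in $\e$ up to $\e=0$. As $\e$ varies, we identify the surfaces radially. We keep $w/\e$ fixed on $\{\rho\le10\e\}$, and keep the points of $\Sigma$ fixed outside $\{\rho\le20\e\}$. Then $h=\e\,\partial_\e g_{e,\e}$ is supported in a set of area $O(\e^2)$ and satisfies $|h|+\e|\nabla h|\le C$. By Lemmas \ref{lem:small} and \ref{lem:regular}, the length of the path over $(0,\e]$ is at most $C\int_0^\e s^{1/5}\,ds/s$.
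\end{proof}

\subsection{Sliding the handle}
Sliding a foot of the handle is a variation of size $1/\e$, so Lemma \ref{lem:small} does not apply. We first give the curvature a long tail, which lowers $\sL$ well below $1/\e$.

\begin{prop}\label{prop:slide}
The point $\oo_{\tilde e}$ does not depend on $\tilde e$.
\end{prop}

\begin{proof}
Let $e(s)$, $0\le s\le1$, be a smooth path in $T^1(\Sigma\setminus\{p\})$, with a lift $\tilde e(s)$. We show that the distance between $[g_{\tilde e(0),\e}]$ and $[g_{\tilde e(1),\e}]$ tends to zero with $\e$. Constants may depend on the path. Choose $\rho_1>0$ smaller than $\rho_0$ along the whole path. Let $\vartheta(\rho)$ be a smooth cutoff equal to $1$ for $\rho\le\rho_1/2$ and to $0$ for $\rho\ge\rho_1$.

\smallskip\noindent\emph{Adding a tail.} For $0\le\tau\le1$ put
\[
g^\tau_{e,\e}=\exp\big(2\tau\,\vartheta(\rho)\,(m_1-m_0)(y)\big)\,g_{e,\e}.
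\]
Where $\rho\le\rho_1/2$, this is the regularized maximum of $g_p$ and $g_x$ for the function $(1-\tau)m_0+\tau m_1$. Elsewhere it differs from $g_\Sigma$ by $O(\e^3)$ in every $C^k$ norm. As in Lemma \ref{lem:regular}, it is $\e$-regular for small $\e$.

The function $m_1-m_0$ and its derivatives are $O(e^{-2|y|})$. So $h=\partial_\tau g^\tau_{e,\e}$ satisfies $|h|+\rho|\nabla h|\le C(\e/\rho)^3$, and $\|h\|_\nu\le C\e^{2/\nu}$. By Lemma \ref{lem:small}, the path from $g_{e,\e}$ to $g^1_{e,\e}$ has length $O(\e^{1/5})$.

\smallskip\noindent\emph{The constant $\sL$ of $g=g^1_{e,\e}$.} Where $\rho\le\rho_1/2$ we have $g=g_p+g_x$, and \eqref{eq:max} becomes
\[
-K=\frac{g_p^2+g_x^2}{g^2}+\frac{|dy|_g^2}{2\cosh^2y}.
\]
The explicit formula for $y$ shows that $|dy|_g\asymp1/\rho$. Therefore
\begin{equation}\label{eq:tail}
|K|\asymp1+\omega\rho^{-2},\qquad |dK|\le C|K|/\rho\qquad\text{on }\{\rho\le\rho_1\},
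\end{equation}
and $K=-1$ elsewhere. On a ball of radius $\ell=c\rho$, the functions $\rho$ and $\omega$ vary by bounded factors. So \eqref{eq:b} gives $b\le C\rho/\omega$. We also have $b\le C$. By \eqref{eq:omega},
\[
b\,\frac{|dK|}{|K|}\le C\min\Big(\frac1\rho,\frac1\omega\Big)\le C\min\Big(\frac1\rho,\frac{\rho^6}{\e^6}\Big)\le C\e^{-6/7}.
\]
Hence $\sL\le C\e^{-6/7}$, and $N=\e^{-9/10}$ is allowed in Theorem \ref{thm:var} for small $\e$.

\smallskip\noindent\emph{Moving the foot.} The velocity $\dot e(s)$ is induced by a unique Killing field $Y$ of $g_\Sigma$ on $\{|w|\le\rho_0\}$. The coordinate $w$, and with it the metric $g$ on the $x$-side, is transported by $Y$. Let $\vartheta_\e$ be a fixed smooth function of $|w|/\e$, equal to $1$ for $|w|\le3\e/2$ and to $0$ for $|w|\ge2\e$. We identify nearby surfaces by the flow of $\vartheta_\e Y$. The velocity of $s\mapsto g^1_{e(s),\e}$ is then
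\[
h=-\mathcal L_{(1-\vartheta_\e)Y}\,g\quad\text{on }\{\e\le|w|\le\rho_1\},\qquad h=0\quad\text{elsewhere}.
\]
For $|w|\ge2\e$ this equals $-\mathcal L_Y(g-g_\Sigma)$, and $|\nabla^j(g-g_\Sigma)|\le C_j\,\omega\rho^{-j}$. For $|w|\le2\e$ we have $\omega\asymp1$ and $\rho\asymp\e$. In both regions,
\[
|h|\le C\omega/\rho,\qquad |\nabla h|\le C\omega/\rho^2\le C|K|,
\]
where the last inequality is \eqref{eq:tail}. Since $\omega\asymp(\e/\rho)^3$ on the $x$-side, we get $\|h\|\le C$ and $\|h\|_\nu\le C\e^{2/\nu-1}=C\e^{0.98}$. Theorem \ref{thm:var} and \eqref{eq:star} now give
\[
G_g(h,h)\le C\e^{-1}\big(\e^{-0.9}\e^{1.96}+\e^{1.8}\big)\le C\e^{0.06}.
\]

Adding the tail at $e(0)$, moving the foot, and removing the tail at $e(1)$ therefore gives a path of length $O(\e^{0.03})$.
\end{proof}

We write $\oo$ for the common value of the points $\oo_{\tilde e}$.

\subsection{Twisting the handle}
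For small $\delta>0$, let $e_\delta$ be the outward radial unit vector at the point $z=\delta^2$. Put $\e=c_2\delta$ with $c_2=c_1/100$. Lift the path $\delta\mapsto e_\delta$ and write $g_\delta=g_{\tilde e_\delta,\e}$. By Propositions \ref{prop:shrink} and \ref{prop:slide},
\begin{equation}\label{eq:gdelta}
[g_\delta]\longrightarrow\oo\qquad\text{as }\delta\to0 .
\end{equation}
A small disc about $p$ now contains both feet of the handle. Together with the handle it forms a one-holed torus $Z\subset S$, whose isotopy class does not depend on $\delta$.

\begin{prop}\label{prop:twist}
For every nonseparating simple closed curve $\gamma\subset Z$, the Dehn twist $T_\gamma$ fixes $\oo$.
\end{prop}

\begin{proof}
Put $\zeta=z/\delta^2$. Near $\zeta=1$ we have $w/\delta=(\sqrt\zeta-1)/(1-\delta^2\sqrt\zeta)$, and the gluing relation is $\zeta\cdot(w/\delta)=c_2^3$. Performing this gluing on the whole $\zeta$-plane gives a once-punctured torus $E_\delta$, which depends smoothly on $\delta$ up to $\delta=0$. For $\Lambda\ge2$, let $E^\Lambda$ denote the compact part of it bounded by the circle $|\zeta|=\Lambda$. For small $\delta$, this is also a subset of $S_{e_\delta,\e}$.

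We identify the $E_\delta$ with $E_0$ by diffeomorphisms that preserve $\zeta$ outside $E^2$. We do this so that the complex structures and the metrics $\delta^{-2}g_\delta$ converge smoothly on compact sets. The limit metric $\hat g$ equals $|d\zeta|^2/|\zeta|$ near the puncture. The complete hyperbolic metrics $\sigma_\delta$ of $E_\delta$ also converge smoothly on compact sets, by \cite{AB} and elliptic regularity. The ratio $\sigma_0/\hat g$ tends to zero at the puncture. We can therefore choose, in this order, constants $s_+$, $\Lambda$ and $s_-<s_+$ such that:
\begin{enumerate}
\item $s_+^2\sigma_0\ge e^3\hat g$ on a collar of the $\sigma_0$-geodesic homotopic to $\gamma$;
\item $s_+^2\sigma_0\le e^{-3}\hat g$ outside $E^\Lambda$;
\item $s_-^2\sigma_0\le e^{-3}\hat g$ on $E^{2\Lambda}$.
\end{enumerate}

For $s\in[s_-,s_+]$ and small $\delta$, let $g_{\delta,s}$ be $g_\delta\vee_{m_0}(s^2\delta^2\sigma_\delta)$ on $E^{2\Lambda}$ and $g_\delta$ elsewhere. By (2) this metric is smooth, and by (3) we have $g_{\delta,s_-}=g_\delta$. By (1), $g_{\delta,s_+}$ has constant curvature on a collar of the $\sigma_\delta$-geodesic homotopic to $\gamma$. A full Fenchel--Nielsen twist in this collar joins $g_{\delta,s_+}$ to its image under $T_\gamma$. Following the image of the first path backwards, we obtain a path from $[g_\delta]$ to $T_\gamma[g_\delta]$.

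The first and third parts of this path have the same length. Along the first two parts, the curvature is at most $-c$ by \eqref{eq:max}, and the metric equals $g_\delta$ outside $E^{2\Lambda}$. After multiplication by $\delta^{-2}$, the metrics and their velocities stay in a compact family of smooth tensors on $E^{2\Lambda}$. Hence the metrics are uniformly bi-Lipschitz to $g_\delta$ and are $\delta$-regular. The velocities satisfy the hypotheses of Lemma \ref{lem:small} at scale $\delta$. Thus $d([g_\delta],T_\gamma[g_\delta])\le C\delta^{1/5}$, and we conclude by \eqref{eq:gdelta}.
\end{proof}

\section{The fixed point and the diameter of Teichm\"uller space}\label{sec:fixed}

We now show that the moves of Section \ref{sec:handle} generate the mapping class group, and we deduce Theorem \ref{A}.

\begin{thm}\label{thm:fixed}
The group $\Mod^\pm(S)$ fixes $\oo$.
\end{thm}

\begin{proof}
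Let $\Gamma$ be the stabilizer of $\oo$. By Proposition \ref{prop:slide}, it contains the image of \eqref{eq:monodromy}. Let $\beta'\subset Z$ be the curve that follows the radial arc from $p$ to $x$ and returns through the handle. It meets $\beta$ once. By Proposition \ref{prop:twist}, $T_\beta$ and $T_{\beta'}$ lie in $\Gamma$.

Let $\alpha$ be a nonseparating simple closed curve in $S\setminus Z$. Join $\alpha$ to the $x$-side of $\beta$ by an embedded arc whose interior avoids $\alpha$, $\beta$ and $\beta'$. Let $\alpha'$ be the band sum of $\alpha$ and $\beta$ along this arc. Then $\alpha$, $\alpha'$ and $\beta$ bound a pair of pants, and $\alpha'$ meets $\beta'$ once.

Filling in the disc at $x$ turns the pair of pants into an annulus in $\Sigma\setminus\{p\}$. The monodromy of pushing $e$ around this annulus is $(T_\alpha T_{\alpha'}^{-1})^{\pm1}$ times a power of $T_\beta$ \cite[Section 4.2]{FM}. Hence $\Psi=T_\alpha T_{\alpha'}^{-1}\in\Gamma$. The twist $T_\alpha$ commutes with $T_{\alpha'}$ and $T_{\beta'}$. The braid relation therefore gives
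\[
\Psi T_{\beta'}\Psi^{-1}=T_{\alpha'}^{-1}T_{\beta'}T_{\alpha'}=T_{\beta'}T_{\alpha'}T_{\beta'}^{-1}.
\]
So $T_{\alpha'}\in\Gamma$, and then $T_\alpha\in\Gamma$.

Now take Lickorish's system of $3\mathscr G-1$ curves with $Z$ as the last handle. It consists of $\beta$, $\beta'$, one curve of the form $\alpha'$, and nonseparating curves in $S\setminus Z$. The twists about these curves generate $\Mod(S)$ \cite[Section 4.4]{FM}. Thus $\Mod(S)\subset\Gamma$.

Finally, the involution of $\Sigma$ conjugates both $z$ and the coordinate $w$ of $e_\delta$. It induces an orientation reversing isometry of $g_\delta$, whose mapping class does not depend on $\delta$. By \eqref{eq:gdelta}, this class fixes $\oo$.
\end{proof}

\begin{thm}\label{thm:teich}
The distance to $\oo$ is bounded on $\T$. In particular, $\T$ has finite diameter with respect to $d$.
\end{thm}

\begin{proof}
The moduli space $\T/\Mod(S)$ has finite Weil--Petersson diameter \cite{Mas}. On $\T$, the distance $d$ is at most a constant times the Weil--Petersson distance. So there are $[\sigma_0]\in\T$ and $D>0$ such that every $[\sigma]\in\T$ has a translate $\Psi[\sigma]$ within $d$-distance $D$ of $[\sigma_0]$. By Theorem \ref{thm:fixed},
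\[
d([\sigma],\oo)=d(\Psi[\sigma],\oo)\le D+d([\sigma_0],\oo)<\infty .\qedhere
\]
\end{proof}

\section{Metrics over the thick part}\label{sec:thick}

In this section we join an arbitrary negatively curved metric to its uniformization by a path of bounded length. Constants depend only on $\mathscr G$ and $s_0$.

\subsection{Some estimates for the Ricci flow}
Let $g\in\mathcal M_-$ have unit area. Let $\sigma$ be the hyperbolic metric conformal to $g$, and assume that its systole is at least $s_0$. The Ricci flow $\partial_tg_t=-2K_{g_t}g_t$ with $g_0=g$ exists for all $t\ge0$ \cite{Ham88}. The function $P=-K_{g_t}$ satisfies $\partial_tP=\Delta P-2P^2$. The maximum principle and Shi's estimates \cite{Shi} give
\begin{equation}\label{eq:shi}
0<P\le\frac1{2t},\qquad |\nabla^jP|\le C_jt^{-1-j/2}.
\end{equation}
The area of $g_t$ is $1+4\pi|\chi(S)|t$. Put $\xi=\log(\sigma/g_t)$ and $\ell=\log(2/t)$.

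\begin{lem}\label{lem:ricci}
For $0<t\le1$, with norms taken in $g_t$,
\[
-C\le\xi\le\log\frac1{2t},\qquad |d\xi|\le C\ell t^{-1/2},\qquad |\nabla^2\xi|\le Ct^{-C},\qquad |dP|\le C\ell t^{-1/2}(P+t).
\]
\end{lem}

\begin{proof}
We have $\Delta_{g_t}\xi=2e^\xi-2P$. At a maximum of $\xi$ this gives $e^\xi\le1/(2t)$. It also gives $\Delta_\sigma\xi\le2$. The integral of $e^{-\xi}$ for $\sigma$ is the area of $g_t$, which is bounded. The mean value inequality on embedded hyperbolic discs and Jensen's inequality then give $-\xi\le C$. By \eqref{eq:shi}, balls of radius $\sqrt t$ in the universal cover have bounded geometry after rescaling. Interior elliptic estimates on these balls give the bounds for $d\xi$ and $\nabla^2\xi$.

For the last bound we follow Hamilton \cite{Ham93}. Fix $t$. On the time interval $[t/2,t]$ put
\[
\Box=\partial_s-\Delta,\qquad A_1=\frac{|dP|^2}{P},\qquad A_2=P\log\frac1{tP}\ge0 .
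\]
Along the Ricci flow, $\Box|dP|^2=-2|\nabla^2P|^2-8P|dP|^2$. Hence
\[
\Box A_1=-\frac2P\Big|\nabla^2P-\frac{dP\otimes dP}P\Big|^2-6|dP|^2\le0,\qquad
\Box A_2\ge A_1-\frac2tA_2 .
\]
With $s'=s-t/2$, the function $e^{2s'/t}A_2-s'A_1$ is a supersolution that is nonnegative at $s'=0$. At time $t$ we obtain $|dP|^2\le2e\,t^{-1}P^2\log(1/(tP))$. Treating the cases $P\ge t$ and $P\le t$ separately gives the claim.
\end{proof}

\subsection{The length estimate}

\begin{thm}\label{thm:thick}
For $g$ and $\sigma$ as above, $d([g],[\sigma])\le C$. Consequently, Theorem \ref{B} holds.
\end{thm}

\begin{proof}
The metrics $\hat g_t=e^{t\xi}g_t$, $0\le t\le1$, form a smooth path from $g$ to $\sigma$. Their curvature and velocity are
\[
\hat K=-e^{-t\xi}\big((1-t)P+te^\xi\big),\qquad h=\big(\xi+2(1-t)P\big)\hat g_t .
\]
By Lemma \ref{lem:ricci}, $t\xi$ is bounded. So $\hat g_t\asymp g_t$, and
\[
c(P+t)\le-\hat K\le C/t,\qquad |d\hat K|\le C\ell t^{-1/2}|\hat K| .
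\]
We apply Theorem \ref{thm:var} to $\hat g_t$ with $\kappa^2=ct$. We have $\sR\le Ct^{-1/2}$, $\sL\le C\ell/t$ and $\log\sB\le C\ell$. So $N=Ct^{-11/10}$ is allowed.

The metrics $\sigma$ lie in a compact set modulo diffeomorphisms \cite{Mum}, so they satisfy \eqref{eq:sob} uniformly. The same holds for $\hat g_t$, because $\hat g_t\le C\sigma$, the areas are comparable, and the Dirichlet integral is conformally invariant.

By the Gauss--Bonnet theorem, $\|P\|_1\le C$. Interpolating with $P\le1/(2t)$, and using \eqref{eq:star} for the conformal tensor $h$, we get
\[
\|h\|_*\le C\|h\|_\nu\le Ct^{-1/100},\qquad \|h\|^2\le C/t .
\]
Lemma \ref{lem:ricci} also gives $\|\nabla h/\hat K\|_\infty\le C\ell t^{-3/2}$. Therefore
\[
G_{\hat g_t}(h,h)\le Ct^{-1/2}\Big(t^{-1.1}t^{-0.02}+t^{2.2}\big(t^{-2}+\ell^2t^{-3}\big)\Big)\le Ct^{-1.62}.
\]
The square root of this bound is integrable on $(0,1]$, which proves the first statement.

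By Theorem \ref{thm:teich}, it follows that $d([g],\oo)\le C$ for all $g$ of unit area over the thick part. By \eqref{eq:area}, a metric of area $A$ lies at distance exactly $|\log A|$ from its multiple of unit area. The triangle inequality now gives Theorem \ref{B}.
\end{proof}

\begin{rem}
By \eqref{eq:scale}, shrinking a metric lowers the variance. Our results do not rely on this. The area stays in a compact subset of $(0,\infty)$ along all the paths in Sections \ref{sec:handle}--\ref{sec:thick} that join metrics of bounded area. Rescaling these paths to unit area multiplies their lengths by at most a bounded factor. So the fixed point and the diameter bounds also hold for the intrinsic distance on the metrics of unit area, where the covariance metric is the variance alone.
\end{rem}

\end{document}
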